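\documentclass[notitlepage,leqno,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}{\noindent{\sc Proof}}{\hfill\rule{2mm}{2mm}\medskip}

\title[Quantization for log-determinant functionals]{A short proof of quantization for log-determinant functionals in conformal geometry}
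\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\bf AMS subject classification: 35G20, 35B44, 35B53, 58J50}

\begin{abstract}
On a closed four-manifold, critical metrics for the regularized determinant of a conformally covariant operator solve a quasilinear Liouville equation of fourth order. Esposito and Malchiodi proved that solutions which blow up concentrate all their volume at finitely many points, each with the same explicit mass. We give a short and self-contained proof of this theorem, under the same assumptions. A scale-invariant energy estimate yields pointwise bounds on the derivatives, an elementary Liouville theorem identifies the profile around each blow-up point, and a single Pohozaev identity computes the mass. No theory of equations with measure data is needed.
\end{abstract}

\section{Introduction}\label{s:in}

Let $(M,g)$ be a closed connected Riemannian manifold. When $M$ is a surface, Polyakov's formula \cite{Po} describes how the regularized determinant of the Laplacian changes under a conformal deformation $\tilde g=e^{2w}g$. Branson and {\O}rsted \cite{BO} found its counterpart in dimension four, which is the case considered from now on. For a conformally covariant operator with trivial kernel, the logarithm of the ratio of the two determinants is a combination of three explicit functionals of $w$, and the operator enters only through the coefficients $\gamma_1,\gamma_2,\gamma_3$. A metric is critical exactly when its {\em $U$-curvature}
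$$
U_g=\gamma_1|W_g|^2+\gamma_2Q_g-\gamma_3\D_gR_g
$$
is constant, where $W_g$, $Q_g$ and $R_g$ are the Weyl, $Q$- and scalar curvatures. For $\tilde g$ this condition reads $\mathcal N(w)+U_g=\mu e^{4w}$ with $\mu\in\R$, where
\begin{equation}\label{eq:calN}
\mathcal N(w)=\frac{\gamma_2}{2}Pw+6\gamma_3\D(\D w+|\n w|^2)-12\gamma_3\dive\big[(\D w+|\n w|^2)\n w\big]+2\gamma_3\dive(R_g\n w)
\end{equation}
and $Pw=\D^2w-\dive\big(\frac23R_g\n w-2\Ric(\n w)\big)$ is the Paneitz operator. The ratio $\gamma_2/\gamma_3$ equals $6$ for the conformal Laplacian and $132/7$ for the square of the Dirac operator.

Chang and Yang \cite{CY} found extremal metrics when $\gamma_2\gamma_3>0$ and $\gamma_2^{-1}\int U_g\,dv<8\pi^2$. Beyond this threshold one looks for saddle points, as was done in \cite{DM} for the $Q$-curvature, and this requires a compactness theorem. Such a theorem was proved by Esposito and Malchiodi \cite[Theorem 1.1 and Remark 1.2]{EM}. Our purpose is to give a simpler proof of it.

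\begin{thm}\label{t:main}
Let $\gamma_2,\gamma_3\neq0$ satisfy $\frac{\gamma_2}{\gamma_3}\geq6$, and let $\tilde U_n\to\tilde U$ in $C^1(M)$ (for instance with $\tilde U=U_g$). Let $w_n$ be smooth functions such that
\begin{equation}\label{eq:main}
\mathcal N(w_n)+\tilde U_n=\mu_ne^{4w_n}\ \hbox{ in }M,\qquad \int_M e^{4w_n}dv=1,\qquad\mu_n=\int_M\tilde U_n\,dv,
\end{equation}
and denote by $\ov w_n$ their averages. Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[i)] $w_n-\ov w_n$ is bounded in $C^{4,\theta}(M)$ for every $\theta\in(0,1)$;
\item[ii)] $\max_Mw_n\to+\infty$, $\ov w_n\to-\infty$, and there are distinct points $p_1,\dots,p_l\in M$, $l\geq1$, such that
$$
\mu_ne^{4w_n}dv\rightharpoonup\sum_{i=1}^l8\pi^2\gamma_2\,\delta_{p_i}\qquad\hbox{as measures.}
$$
\end{itemize}
In particular, if $\int_M\tilde U\,dv$ is not a positive integer multiple of $8\pi^2\gamma_2$, then $(w_n)_n$ is precompact in $C^{4,\theta}(M)$.
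\end{thm}

\begin{rem}\label{r:lot}
The proof is unchanged if a term $t_n\D w_n$, with $t_n$ bounded, is added to \eqref{eq:main}. This is the form in which the theorem enters the min-max construction of metrics with constant $U$-curvature in \cite[Section 6]{EM}. That application is not revisited here.
\end{rem}

Results of this kind go back to \cite{BM,LS} for the Liouville equation in the plane. They were obtained in \cite{DR,Ma} for the $Q$-curvature equation, and in \cite{EsMo} for the $n$-Laplacian. The operator $\mathcal N$ admits neither a Green representation nor a maximum principle, and the only proof of Theorem \ref{t:main} known to us is the one in \cite{EM}. It starts from Caccioppoli and BMO estimates in the spirit of \cite{DHM}. It then solves $\mathcal N(w)=$ {\em measure} in grand Sobolev spaces by a nonlinear Hodge decomposition, and finds the asymptotics of fundamental solutions by adapting the regularity theory of \cite{UV}. The blow-up analysis uses in addition Adams' inequality and an induction over clusters of bubbles. None of these steps appears below. Apart from the Sobolev, Poincar\'e and interpolation inequalities, we only use interior $L^q$ and Schauder estimates for the Laplacian \cite{GT}.

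In Section \ref{s:int} we bound the energy of $w_n$ near each of its level sets, uniformly in the level. The test functions are of the type used in \cite[Section 2]{EM}, and earlier in \cite{BG,BBGGPV} for equations of second order. What matters here is that the bound is invariant under scaling and under the addition of constants. It is therefore inherited by every blow-up limit, and it forces a nontrivial limit to carry a definite amount of mass.

In Section \ref{s:sing} we show that a solution of the homogeneous equation in $\R^4\setminus\{0\}$, with scale-invariant bounds on its derivatives, is a multiple of $\log|y|$ up to a constant. The algebra is a flat, pointwise version of the monotonicity formula \cite[Proposition 3.1]{EM}, which reflects the convexity observed in \cite{CY}. Since it is applied to classical solutions, the divergence theorem is enough to exploit it.

In Section \ref{s:blow} we select concentration points by the usual exhaustion procedure, see \cite{LS,DR,EM}. We apply it to a quantity that contains $\n w_n$ and $\n^2w_n$ as well as $e^{w_n}$, so that pointwise estimates come at once and no $\e$-regularity theorem is required. The mass is then found by comparing the flux of the equation with a Pohozaev identity, as in \cite{BT,EM}. The absence of residual volume follows from the non-integrability of the limit, as in \cite{BM}.

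Several bubbles might converge to the same point, and this is commonly handled by induction on clusters, see \cite[Lemma 5.2]{EM} or, in another setting, \cite{MMM}. We use instead one vector field that is conformal at the centres of all the bubbles simultaneously. Its construction, an elementary case of Whitney's extension problem \cite{Wh}, is given in the appendix together with the Pohozaev identity.

\medskip

\noindent{\bf Notation.} We write $B_r(x)$ for geodesic balls in $M$, and $B_r$ for Euclidean balls centred at $0\in\R^4$. Operators on $\R^4$ refer to the flat metric unless another one is specified. We fix $r_0\in(0,1]$ smaller than a quarter of the injectivity radius, and a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants $C$ never depend on $n$. Statements in \cite{EM} are numbered as in its arXiv version.

\section{Some integral estimates}\label{s:int}

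We first isolate the principal part of $\mathcal N$. Set $a=1+\frac{\gamma_2}{12\gamma_3}$, so that $a\geq\frac32$. For a function $w$ on any Riemannian four-manifold define
\begin{equation}\label{eq:N}
G=a\D w+|\n w|^2,\qquad S=\D w+|\n w|^2,\qquad J(w)=\n G-2S\n w,\qquad N(w)=\dive J(w).
\end{equation}
Dividing \eqref{eq:main} by $6\gamma_3$ we obtain
\begin{equation}\label{eq:wn}
N(w_n)+\dive(A\n w_n)+h_n=f_n,\qquad f_n=\frac{\mu_n}{6\gamma_3}e^{4w_n},\qquad h_n=\frac{\tilde U_n}{6\gamma_3},
\end{equation}
with $A=(a-1)\big(2\Ric-\frac23R_g\Id\big)+\frac13R_g\Id$. The functions $f_n$ are bounded in $L^1$, and the $h_n$ in $C^1$. Of $A$ we only use a $C^2$ bound, which justifies Remark \ref{r:lot}. In this normalization the mass $8\pi^2\gamma_2$ becomes $16\pi^2(a-1)$.

For $\varphi$ with compact support, integration by parts gives
\begin{equation}\label{eq:weak}
\int N(w)\varphi\,dv=\int\cB(w,\varphi)\,dv,\qquad\cB(w,\varphi):=G\D\varphi+2S\langle\n w,\n\varphi\rangle .
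\end{equation}
If $\varphi=\psi(w-c)$ with $c\in\R$, then, writing $s=\D w$ and $t=|\n w|^2$,
$$
\cB(w,\varphi)=\psi'(w-c)\,(as^2+3st+2t^2)+\psi''(w-c)\,(as+t)t .
$$
The first quadratic form is positive definite because $a>\frac98$. From now on we take
$$
\psi(\xi)=\arctan(\delta\xi),\qquad\hbox{so that}\qquad|\psi|\leq\frac\pi2,\qquad0<\psi'\leq1,\qquad|\psi''|\leq\delta\psi',
$$
where $\delta=\delta(a)\in(0,1]$ is so small that, for some $c_0=c_0(a)>0$,
\begin{equation}\label{eq:coerc}
\cB\big(w,\psi(w-c)\big)\geq c_0\,\psi'(w-c)\,\cE(w),\qquad\cE(w):=(\D w)^2+|\n w|^4 .
\end{equation}

\begin{pro}\label{p:level}
There is $K>0$ such that
$$
\int_M\psi'(w_n-c)\,\cE(w_n)\,dv\leq K\qquad\hbox{for all $n$ and all $c\in\R$.}
$$
\end{pro}

\begin{pf}
Testing \eqref{eq:wn} against $\psi(w_n-c)$ and using \eqref{eq:coerc}, we find
$$
c_0\int_M\psi'(w_n-c)\,\cE(w_n)\,dv\leq\frac\pi2\|f_n-h_n\|_{L^1}+C\int_M\psi'(w_n-c)|\n w_n|^2dv .
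$$
Since $C|\n w_n|^2\leq\frac{c_0}2\cE(w_n)+C'$ and $\psi'\leq1$, the claim follows.
\end{pf}

For entire solutions, a bound of this type improves to one in terms of the right-hand side alone.

\begin{pro}\label{p:entire}
Let $u\in C^4(\R^4)$ solve $N(u)=f\in L^1(\R^4)$, and assume that
\begin{equation}\label{eq:level}
\int_{\R^4}\psi'(u-c)\,\cE(u)\,dy\leq K\qquad\hbox{for all }c\in\R .
\end{equation}
Then $\displaystyle c_0\int_{\R^4}\psi'(u)\,\cE(u)\,dy\leq\pi\|f\|_{L^1}$.
\end{pro}

\begin{pf}
Let $\Omega_R=B_{2R}\setminus B_R$ and $\Phi(\xi)=\int_0^\xi(\psi')^{1/4}$. The function $\Phi$ is odd and increasing, and $1+|\xi|\leq C(1+\Phi(\xi)^2)$. By continuity we can choose $c_R$ so that $\Phi(u-c_R)$ has zero mean on $\Omega_R$. By \eqref{eq:level} we have $\int|\n\Phi(u-c_R)|^4dy\leq K$. The scale-invariant Sobolev--Poincar\'e inequality for $W^{1,4}(\Omega_R)\subset L^{24}(\Omega_R)$ then gives
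\begin{equation}\label{eq:moment}
R^{-4}\int_{\Omega_R}z^{12}dy\leq C,\qquad z:=1+|u-c_R|,
\end{equation}
with $C$ independent of $R$.

Set $v=\psi(u)-\psi(c_R)$, so that $|v|\leq\pi$. The elementary inequality $\psi'(\xi)\leq2(1+|\xi-u|^2)\psi'(u)$ shows that also $|v|\leq2z^3\psi'(u)$. With $\chi_R(y)=\chi(|y|/R)$ we have
$$
\cB(u,\chi_Rv)-\chi_R\cB(u,\psi(u))=G\big(2\psi'(u)\langle\n u,\n\chi_R\rangle+v\D\chi_R\big)+2Sv\langle\n u,\n\chi_R\rangle .
$$
The right-hand side vanishes outside $\Omega_R$, and its absolute value is at most
$$
Cz^3\psi'(u)\big(R^{-1}\cE(u)^{3/4}+R^{-2}\cE(u)^{1/2}\big).
$$
By H\"older's inequality, \eqref{eq:moment} and $\psi'\leq1$, the integral of this quantity over $\Omega_R$ is at most $C(I_R^{3/4}+I_R^{1/2})$, where $I_R=\int_{\Omega_R}\psi'(u)\cE(u)\,dy$. Moreover $I_R\to0$ as $R\to\infty$, by \eqref{eq:level} with $c=0$. Testing the equation against $\chi_Rv$ and using \eqref{eq:coerc}, we conclude that
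$$
c_0\int\chi_R\,\psi'(u)\,\cE(u)\,dy\leq\int f\chi_Rv\,dy+o(1)\leq\pi\|f\|_{L^1}+o(1)\qquad\hbox{as }R\to\infty .
$$
\end{pf}

\section{Singular solutions}\label{s:sing}

For $v=\alpha\log|y|$ in $\R^4\setminus\{0\}$, the quantities in \eqref{eq:N} are
\begin{equation}\label{eq:log}
G=\frac{2a\alpha+\alpha^2}{|y|^2},\qquad S=\frac{2\alpha+\alpha^2}{|y|^2},\qquad J(v)=-2(\alpha^3+3\alpha^2+2a\alpha)\frac{y}{|y|^4}.
\end{equation}
Hence $N(v)=0$, and the flux of $J(v)$ through any sphere $\pa B_r$ is
\begin{equation}\label{eq:flux}
m(\alpha):=-4\pi^2(\alpha^3+3\alpha^2+2a\alpha).
\end{equation}
The next result says that, up to constants, there are no other solutions with the same bounds. It is the only place where we need $a\geq\frac32$ rather than $a>\frac98$.

\begin{thm}\label{t:liouville}
Let $u\in C^4(\R^4\setminus\{0\})$ satisfy $N(u)=0$ and $|\n^ku|\leq C|y|^{-k}$ for $k=1,2,3$. Then $u=\alpha\log|y|+c$ for some $\alpha,c\in\R$.
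\end{thm}

\begin{pf}
The flux of $J(u)$ through $\pa B_r$ does not depend on $r$. As $m$ is a cubic polynomial, this flux equals $m(\alpha)$ for some $\alpha\in\R$. Let $v=\alpha\log|y|$ and $V=J(u)-J(v)$. Then $\dive V=0$, $|V|\leq C|y|^{-3}$, and $V$ has zero flux through every sphere $\pa B_r$. Set
$$
p=u-v,\qquad q=u+v,\qquad\tau=\D p,\qquad\sigma=\langle\n p,\n q\rangle=|\n u|^2-|\n v|^2 .
$$
From \eqref{eq:N} we get
$$
V=\n(a\tau+\sigma)-(\tau+\sigma)\n q-\Big(\D q+\frac12|\n p|^2+\frac12|\n q|^2\Big)\n p .
$$
Consider the vector field $Z=\big((a-1)\tau+\sigma\big)\n p+\frac12\n|\n p|^2-|\n p|^2\n q$, whose divergence is
$$
\dive Z=\langle\n(a\tau+\sigma),\n p\rangle+(a-1)\tau^2+\sigma\tau+|\n^2p|^2-2\n^2p(\n p,\n q)-|\n p|^2\D q .
$$
The tensor $H=\n^2p-\frac12(dp\otimes dq+dq\otimes dp)$ satisfies
$$
|H|^2=|\n^2p|^2-2\n^2p(\n p,\n q)+\frac12|\n p|^2|\n q|^2+\frac12\sigma^2,\qquad|H|^2\geq\frac14(\operatorname{tr}H)^2=\frac14(\tau-\sigma)^2 .
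$$
Combining these formulas we obtain
\begin{equation}\label{eq:mono}
\begin{aligned}
\dive(Z-pV)&=|H|^2+(a-1)\tau^2+2\tau\sigma+\frac12\sigma^2+\frac12|\n p|^4\\
&\geq\Big(a-\frac32\Big)\tau^2+\frac34(\tau+\sigma)^2+\frac12|\n p|^4\ \geq\ \frac12|\n p|^4 .
\end{aligned}
\end{equation}

Let $\omega(r)=r\max_{\pa B_r}|\n p|$, which is a bounded function of $r$. Since $|Z|\leq C|y|^{-2}|\n p|$, the flux of $Z$ through $\pa B_r$ is $O(\omega(r))$. The same holds for $pV$: as $V$ has zero flux we may subtract a constant from $p$, and the oscillation of $p$ on $\pa B_r$ is at most $\pi\omega(r)$. Integrating \eqref{eq:mono} therefore gives
\begin{equation}\label{eq:annulus}
\int_{B_R\setminus B_r}|\n p|^4dy\leq C\big(\omega(r)+\omega(R)\big)\qquad\hbox{for all }0<r<R .
\end{equation}
In particular $\n p\in L^4(\R^4)$. Hence the gradients of the functions $y\mapsto p(ry)$ tend to zero in $L^4(B_2\setminus B_1)$, both as $r\to0$ and as $r\to\infty$. They are uniformly Lipschitz on the closure of this annulus, so they tend to zero uniformly there. Thus $\omega(r)\to0$ at both ends, and \eqref{eq:annulus} shows that $\n p\equiv0$.
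\end{pf}

\section{Blow-up analysis}\label{s:blow}

Given $x\in M$ and $0<r\leq r_0$, by {\em rescaling at $(x,r)$} we mean passing to the coordinates $y\mapsto\exp_x(ry)$, to the metric $\hat g=r^{-2}g$, and to the function $u=w_n-c$ for some constant $c$. Equation \eqref{eq:wn} becomes
\begin{equation}\label{eq:scaled}
N_{\hat g}(u)+E=\hat f,\qquad\hat f=r^4f_n=\hat f(0)\,e^{4(u-u(0))},\qquad E=\dive_{\hat g}(r^2A\n u)+r^4h_n,
\end{equation}
and we have
\begin{equation}\label{eq:E}
|E|\leq Cr^2\big(1+|\n u|+|\n^2u|\big).
\end{equation}
As $r\to0$, the metric $\hat g$ converges to the flat one in $C^\infty_{loc}(\R^4)$. The measures $f_n\,dv$ and $\cE(w_n)\,dv$ are unchanged by rescaling, while the quantity
$$
\Lambda_n:=|f_n|^{1/4}+|\n w_n|+|\n^2w_n|^{1/2}
$$
is multiplied by $r$.

\subsection{Pointwise estimates}

A bound on $\Lambda_n$ controls the higher derivatives by linear theory.

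\begin{lem}\label{l:reg}
Let $0<r\leq r_0$ and $\theta\in(0,1)$. If $r\Lambda_n\leq C_0$ in $B_{2r}(x)$, then the $C^{4,\theta}(B_r(x))$-norm of $w_n-w_n(x)$, computed in the metric $r^{-2}g$, is at most $C(C_0,\theta)$. In particular $r^3|\n^3w_n(x)|\leq C(C_0)$.
\end{lem}

\begin{pf}
Rescale at $(x,r)$ with $u(0)=0$. Then $u$, $\n u$, $\n^2u$ and $\hat f$ are bounded in $B_2$. By Bochner's formula, with all operators taken in the metric $\hat g$,
$$
N(u)=a\D^2u+2|\n^2u|^2-2(\D u)^2+2\Ric(\n u,\n u)-2\dive(|\n u|^2\n u).
$$
Only the first term contains derivatives of order higher than two, so $\D^2u$ is bounded in $B_2$ by \eqref{eq:scaled}. Interior $L^q$ estimates for $\D u$, followed by Schauder estimates for $u$, bound $u$ in $C^{3,\theta}(B_{3/2})$. Since $\n\hat f=4\hat f\n u$, the equation now bounds $\D^2u$ in $C^1(B_{3/2})$. Two more applications of Schauder estimates conclude the proof.
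\end{pf}

\begin{pro}\label{p:point}
Along a subsequence there are an integer $k\geq0$ and convergent sequences $x_n^1,\dots,x_n^k$ in $M$, pairwise distinct for each $n$, such that
\begin{equation}\label{eq:point}
\Lambda_n+|\n^3w_n|^{1/3}\leq\frac{C}{d_n}\ \hbox{ in }M,\qquad d_n(x):=\min\big\{r_0,d(x,x_n^1),\dots,d(x,x_n^k)\big\}.
\end{equation}
Moreover, for some $\e_0>0$, every neighbourhood $\Omega$ of any of the points $\lim_nx_n^i$ satisfies $\liminf_n\int_\Omega|f_n|\,dv\geq\e_0$.
\end{pro}

\begin{pf}
It is enough to bound $d_n\Lambda_n$, since the estimate on $\n^3w_n(x)$ then follows from Lemma \ref{l:reg} with $r=d_n(x)/4$. We choose the points one at a time, starting from $k=0$ and passing to subsequences freely.

Suppose that $k$ sequences have been chosen and that $\max_Md_n\Lambda_n\to\infty$. Let $x_n$ be a maximum point, which we may assume to converge, and let $\rho_n=1/\Lambda_n(x_n)$. Then $d_n(x_n)/\rho_n\to\infty$, and in particular $\rho_n\to0$. For fixed $R$ and large $n$ we have $d_n\geq\frac12d_n(x_n)$ in $B_{R\rho_n}(x_n)$. By maximality,
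\begin{equation}\label{eq:star}
\rho_n\Lambda_n\leq2\ \hbox{ in }B_{R\rho_n}(x_n),\qquad\hbox{for each $R$ and all large $n$.}
\end{equation}

Rescale at $(x_n,\rho_n)$ with $c=w_n(x_n)$. By Lemma \ref{l:reg} and \eqref{eq:E}, the rescaled functions converge in $C^4_{loc}(\R^4)$ to a solution of $N(u)=f$, where $f=f(0)e^{4u}$. The limit satisfies
\begin{equation}\label{eq:bubble}
u(0)=0,\qquad|\n u|\leq2,\qquad|\n^3u|\leq C,\qquad|f(0)|^{1/4}+|\n u(0)|+|\n^2u(0)|^{1/2}=1,
\end{equation}
with $C$ independent of $k$. By Fatou's lemma $f\in L^1(\R^4)$, and \eqref{eq:level} holds by Proposition \ref{p:level} applied at the levels $w_n(x_n)+c$. Since $|u|\leq2$ in $B_1$, Proposition \ref{p:entire} and the form of $f$ give
$$
|f(0)|+\int_{B_1}|\n u|^4dy\leq C\|f\|_{L^1}.
$$
We also have the interpolation inequality $\|\n u\|_{C^1(B_1)}\leq\eta\|\n^3u\|_{L^\infty(B_1)}+C_\eta\|\n u\|_{L^4(B_1)}$ for every $\eta>0$. If $\|f\|_{L^1}$ were small, these two estimates would contradict the last identity in \eqref{eq:bubble}. So $\|f\|_{L^1}\geq2\e_0$ for some $\e_0>0$ independent of $k$, and for a suitable $R$
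\begin{equation}\label{eq:mass}
\int_{B_{R\rho_n}(x_n)}|f_n|\,dv\geq\e_0\qquad\hbox{for all large }n .
\end{equation}

We set $(x_n^{k+1},\rho_n^{k+1})=(x_n,\rho_n)$. For $i\leq k$ we have $d(x_n,x_n^i)/\rho_n\geq d_n(x_n)/\rho_n\to\infty$. Also $d(x_n,x_n^i)/\rho_n^i\to\infty$. Otherwise, along a subsequence, \eqref{eq:star} for the $i$-th point would give $d_n(x_n)\Lambda_n(x_n)\leq2d(x_n,x_n^i)/\rho_n^i\leq C$. Hence the balls in \eqref{eq:mass} obtained at different steps are disjoint for large $n$. Since $f_n$ is bounded in $L^1$, the procedure stops after finitely many steps. The last assertion follows from \eqref{eq:mass}.
\end{pf}

\subsection{Quantization}

Assume that $k\geq1$ in Proposition \ref{p:point}, and let $\Sigma=\{p_1,\dots,p_l\}$ be the set of the distinct limits of the $x_n^i$. By \eqref{eq:point} the gradients $\n w_n$ are bounded in $L^1(M)$, and so is $w_n-\ov w_n$ by Poincar\'e's inequality. By Jensen's inequality $e^{4\ov w_n}$ is bounded. Using \eqref{eq:point} and Lemma \ref{l:reg}, we may therefore assume that
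$$
w_n-\ov w_n\to w_\infty\ \hbox{ in }C^4_{loc}(M\setminus\Sigma),\qquad e^{4\ov w_n}\to\lambda\in[0,\infty),
$$
and that
\begin{equation}\label{eq:limit}
f_n\,dv\rightharpoonup F:=\frac{\mu}{6\gamma_3}\lambda e^{4w_\infty}dv+\sum_{i=1}^lm_i\delta_{p_i},\qquad\int_M\lambda e^{4w_\infty}dv\leq1 .
\end{equation}
Here $\mu=\lim_n\mu_n$, and the last inequality is Fatou's lemma. Each $f_n$ has constant sign, so $|m_i|\geq\e_0$.

\begin{pro}\label{p:quant}
For every $i$ one has $m_i=16\pi^2(a-1)$. Moreover, in geodesic polar coordinates at $p_i$,
$$
r\,\pa_rw_\infty\to-2\qquad\hbox{as }r\to0,\hbox{ uniformly in the angle.}
$$
\end{pro}

\begin{pf}
Let $r_j\to0$ be an arbitrary sequence of radii. It suffices to compute $m_i$ and to prove the uniform convergence along a subsequence of $(r_j)_j$.

\medskip

\noindent{\bf Step 1.} {\em Choice of a diagonal sequence.} Rescale at $(p_i,r_j)$, and let $g_j$ be the rescaled metric. For fixed $j$ and $n\to\infty$, the rescaled measures $f_n\,dv$ converge to the corresponding dilation of $F$. As $j\to\infty$, these dilations converge to $m_i\delta_0$ against test functions in $C_c(\R^4)$. We can thus choose $n_j\to\infty$ so fast that the rescaling $u_j$ of $w_{n_j}$, which solves $N_{g_j}(u_j)+E_j=\hat f_j$, has the following properties:
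\begin{itemize}
\item[(a)] $\hat f_j\,dv_{g_j}\rightharpoonup m_i\delta_0$;
\item[(b)] the rescaled positions $y_j^1,\dots,y_j^s$ of those centres which converge to $p_i$ tend to $0$;
\item[(c)] $\n u_j-\n\big[w_\infty(\exp_{p_i}(r_j\,\cdot))\big]\to0$ uniformly on $\pa B_1$.
\end{itemize}
We normalize $u_j$ to vanish at a fixed point of $\pa B_1$, and set $D_j(y)=\min_{1\leq t\leq s}|y-y_j^t|$. By \eqref{eq:point}, on every fixed ball and for large $j$,
\begin{equation}\label{eq:Dj}
|\hat f_j|^{1/4}+|\n u_j|+|\n^2u_j|^{1/2}+|\n^3u_j|^{1/3}\leq\frac C{D_j},
\end{equation}
with $C$ independent of the ball. Together with \eqref{eq:E}, this gives
\begin{equation}\label{eq:errors}
\int_{B_2}D_j^{-3}dy\leq C,\qquad\int_{B_2}|E_j|\,(1+|\n u_j|)\,dy\leq Cr_j^2\int_{B_2}D_j^{-3}dy\to0 .
\end{equation}

\medskip

\noindent{\bf Step 2.} {\em The profile is logarithmic.} By (b), \eqref{eq:Dj} and Lemma \ref{l:reg}, a subsequence of $u_j$ converges in $C^4_{loc}(\R^4\setminus\{0\})$ to a function $u$ whose derivatives satisfy the bounds of Theorem \ref{t:liouville}. By (a) and \eqref{eq:E} we have $N(u)=0$ in $\R^4\setminus\{0\}$. Hence $u=\alpha\log|y|$ for some $\alpha\in\R$. Integrating the equation for $u_j$ over $B_1$, and using (a) and \eqref{eq:errors}, we see that the flux of $J(u)$ through $\pa B_1$ is $m_i$. By \eqref{eq:flux},
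\begin{equation}\label{eq:first}
m_i=-4\pi^2(\alpha^3+3\alpha^2+2a\alpha).
\end{equation}
In particular $\alpha\neq0$.

\medskip

\noindent{\bf Step 3.} {\em The Pohozaev identity.} Lemma \ref{l:field} provides vector fields $X_j\to y$ in $C^2(\ov B_2)$ such that, in the metric $g_j$,
\begin{equation}\label{eq:Xj}
|\n X_j-\Id|\leq o(1)D_j,\qquad|\D X_j+\Ric(X_j)|=o(1)\qquad\hbox{uniformly in }B_2 .
\end{equation}
We apply Proposition \ref{p:poho} to $u_j$ and $\tilde X_j=\chi(|y|)X_j$ in the metric $g_j$. Since $\hat f_j\n u_j=\frac14\n\hat f_j$, it follows from (a) and \eqref{eq:errors} that the left-hand side of \eqref{eq:poho} is
$$
\int(\hat f_j-E_j)\langle\tilde X_j,\n u_j\rangle\,dv_{g_j}=-\frac14\int\hat f_j\dive\tilde X_j\,dv_{g_j}+o(1)\to-m_i .
$$
We split the right-hand side between $B_1$ and $B_2\setminus B_1$. In $B_1$ we have $\tilde X_j=X_j$, and $\langle T,\n X_j\rangle=\langle T,\n X_j-\Id\rangle$ because $T$ is trace-free. By \eqref{eq:Dj} we also have $|T|\leq CD_j^{-4}$ and $|G||\n u_j|\leq CD_j^{-3}$. Then \eqref{eq:Xj} gives
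$$
|\cP(u_j,\tilde X_j)|\leq o(1)D_j^{-3}\qquad\hbox{in }B_1,
$$
so the integral over $B_1$ tends to zero by \eqref{eq:errors}. In $B_2\setminus B_1$ the integrand converges uniformly to the flat expression $\cP(\alpha\log|y|,\chi(|y|)y)$, whose integral is given by \eqref{eq:poholog}. Therefore
\begin{equation}\label{eq:second}
m_i=\pi^2(3\alpha^4+8\alpha^3+4a\alpha^2).
\end{equation}

\medskip

\noindent{\bf Conclusion.} Subtracting \eqref{eq:first} from \eqref{eq:second} we find
$$
\alpha(\alpha+2)\big(3(\alpha+1)^2+4a-3\big)=0 .
$$
The last factor is positive and $\alpha\neq0$. So $\alpha=-2$, and $m_i=16\pi^2(a-1)$. Finally, by (c) and Step 2, $r\,\pa_rw_\infty\to-2$ uniformly on the spheres $r=r_j$, along the chosen subsequence.
\end{pf}

\begin{pfn} {\sc of Theorem \ref{t:main}.}
If $k=0$ in Proposition \ref{p:point}, then $\Lambda_n$ is bounded and Lemma \ref{l:reg} gives i).

Let $k\geq1$. By Proposition \ref{p:quant} we have $r\,\pa_rw_\infty\leq-1$ near $p_1$. Hence $w_\infty\geq-\log r-C$ there, and $e^{4w_\infty}$ is not integrable. By \eqref{eq:limit} this forces $\lambda=0$, that is, $\ov w_n\to-\infty$. It follows that
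$$
\mu_ne^{4w_n}dv=6\gamma_3f_n\,dv\rightharpoonup96\pi^2\gamma_3(a-1)\sum_{i=1}^l\delta_{p_i}=8\pi^2\gamma_2\sum_{i=1}^l\delta_{p_i}.
$$
The limit has atoms and $\mu_n$ is bounded, so $\max_Mw_n\to+\infty$. This proves ii).

In case ii) we have $\int\tilde U\,dv=\lim_n\mu_n=8\pi^2\gamma_2\,l$. If these values are excluded, every subsequence has a further subsequence satisfying i). Along it $\ov w_n$ is bounded, because $\int e^{4w_n}dv=1$. Since i) holds for every $\theta<1$, precompactness follows.
\end{pfn}

\section{Appendix}\label{s:app}

We prove here the two facts used in Step 3 above. The first is the formula for inner variations of the principal part of the energy. Let $G$ and $S$ be as in \eqref{eq:N} with $w=u$, and set
$$
L=\frac12\big[(a-1)(\D u)^2+S^2\big],\qquad T=2G\,\n^2u+2S\,du\otimes du-L\,g .
$$

\begin{pro}\label{p:poho}
Let $u$ be a smooth function on a Riemannian four-manifold. Then $T$ is trace-free, and for every smooth vector field $X$ with compact support
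\begin{equation}\label{eq:poho}
\int N(u)\langle X,\n u\rangle\,dv=\int\cP(u,X)\,dv,\qquad\cP(u,X):=\langle T,\n X\rangle+G\,\langle\D X+\Ric(X),\n u\rangle,
\end{equation}
where $\D X=\operatorname{tr}\n^2X$. Moreover, in flat $\R^4$,
\begin{equation}\label{eq:poholog}
\int_{B_2\setminus B_1}\cP\big(\alpha\log|y|,\chi(|y|)y\big)\,dy=-\pi^2(3\alpha^4+8\alpha^3+4a\alpha^2).
\end{equation}
\end{pro}

\begin{pf}
Since $G\D u+S|\n u|^2=2L$, we have $\operatorname{tr}T=4L-4L=0$. For $\varphi=\langle X,\n u\rangle$, the Ricci identity and the product rule give
\begin{align*}
\D\varphi&=X(\D u)+2\langle\n^2u,\n X\rangle+\langle\D X+\Ric(X),\n u\rangle,\\
2\langle\n u,\n\varphi\rangle&=X(|\n u|^2)+2\langle du\otimes du,\n X\rangle .
\end{align*}
Also $X(L)=G\,X(\D u)+S\,X(|\n u|^2)$. Hence $\cB(u,\varphi)=\cP(u,X)+\dive(LX)$, and \eqref{eq:poho} follows from \eqref{eq:weak}.

Now let $r=|y|$, $u=\alpha\log r$ and $X=\chi(r)y$. By \eqref{eq:log},
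$$
r^4L=2a\alpha^2+2\alpha^3+\frac12\alpha^4,\qquad r^4\,T(\pa_r,\pa_r)=\frac32\alpha^4-6a\alpha^2 .
$$
Furthermore $\n X=\chi\Id+r\chi'\,\pa_r\otimes\pa_r$ and $\D X=(\chi''+5\chi'/r)\,y$. The integral in \eqref{eq:poholog} is therefore
$$
2\pi^2\int_1^2\Big[\Big(\frac32\alpha^4-6a\alpha^2\Big)\chi'+(2a\alpha^2+\alpha^3)(r\chi''+5\chi')\Big]dr,
$$
and we conclude using $\int_1^2\chi'dr=-1$ and $\int_1^2r\chi''dr=1$.
\end{pf}

The second fact allows us to correct the position vector field at finitely many points, however close to each other they are.

\begin{lem}\label{l:field}
Let $g_j$ be smooth metrics converging to the flat one in $C^2(\ov B_2)$. For each $j$ let $y_j^1,\dots,y_j^s\in B_1$ be distinct points, with $s$ independent of $j$. Then there are smooth vector fields $X_j\to y$ in $C^2(\ov B_2)$ whose $g_j$-covariant derivatives satisfy $\n X_j=\Id$ at $y_j^1,\dots,y_j^s$. In particular \eqref{eq:Xj} holds.
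\end{lem}

\begin{pf}
We argue by induction on $s$, taking $X_j=y$ when $s=0$. Suppose that $X_j$ has been constructed for the first $s-1$ points. The Christoffel symbols of $g_j$ tend to zero in $C^1$, so the matrices $\Xi_j=\Id-\n X_j$ tend to zero in $C^1(\ov B_2)$. They vanish at the first $s-1$ points. Hence
$$
|\Xi_j(y_j^s)|=o(\rho_j),\qquad\rho_j:=\min\big\{1,|y_j^s-y_j^1|,\dots,|y_j^s-y_j^{s-1}|\big\}.
$$
The vector field
$$
Y_j(y)=\chi\Big(\frac{3|y-y_j^s|}{\rho_j}\Big)\,\Xi_j(y_j^s)\,(y-y_j^s)
$$
satisfies $\|Y_j\|_{C^2}\leq C|\Xi_j(y_j^s)|/\rho_j\to0$, and it vanishes near the first $s-1$ points. It also vanishes at $y_j^s$, so its covariant derivative there equals $\Xi_j(y_j^s)$. Thus $X_j+Y_j$ has the required properties for all $s$ points.

Finally, for the resulting fields, $\n X_j-\Id$ tends to zero in $C^1(\ov B_2)$ and vanishes at every $y_j^t$, while $\Ric_{g_j}\to0$ uniformly. This gives \eqref{eq:Xj}.
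\end{pf}

\begin{thebibliography}{99}

\bibitem{BT} D. Bartolucci and G. Tarantello, {\em Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{BBGGPV} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, {\em An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 241--273.

\bibitem{BG} L. Boccardo and T. Gallou\"et, {\em Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BO} T. P. Branson and B. {\O}rsted, {\em Explicit functional determinants in four dimensions}, Proc. Amer. Math. Soc. 113 (1991), 669--682.

\bibitem{BM} H. Brezis and F. Merle, {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

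\bibitem{CY} S.-Y. A. Chang and P. C. Yang, {\em Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. (2) 142 (1995), 171--212.

\bibitem{DM} Z. Djadli and A. Malchiodi, {\em Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. (2) 168 (2008), 813--858.

\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler and S. M\"uller, {\em Uniqueness and maximal regularity for nonlinear elliptic systems of $n$-Laplace type with measure valued right hand side}, J. Reine Angew. Math. 520 (2000), 1--35.

\bibitem{DR} O. Druet and F. Robert, {\em Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. 134 (2006), 897--908.

\bibitem{EM} P. Esposito and A. Malchiodi, {\em Critical metrics for log-determinant functionals in conformal geometry}, J. Differential Geom. 126 (2024), 99--168; arXiv:1906.08188.

\bibitem{EsMo} P. Esposito and F. Morlando, {\em On a quasilinear mean field equation with an exponential nonlinearity}, J. Math. Pures Appl. (9) 104 (2015), 354--382.

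\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LS} Y. Y. Li and I. Shafrir, {\em Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{Ma} A. Malchiodi, {\em Compactness of solutions to some geometric fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{MMM} A. Malchiodi, F. Malizia and L. Martinazzi, {\em Quantization for Palais--Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851 (2026).

\bibitem{Po} A. M. Polyakov, {\em Quantum geometry of bosonic strings}, Phys. Lett. B 103 (1981), 207--210.

\bibitem{UV} K. K. Uhlenbeck and J. A. Viaclovsky, {\em Regularity of weak solutions to critical exponent variational equations}, Math. Res. Lett. 7 (2000), 651--656.

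\bibitem{Wh} H. Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}

\end{document}
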